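# Expressively complete congruence formats for stateful SOS, and the exact complexity of compositionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Milius, Schröder, Tsampas and Urbat proved that their *streamlined* and *cool* rule formats make the trace and termination semantics of a stateful language compositional. They also proved that compositionality is undecidable in general. We strengthen all three theorems.

We give two larger formats, both checkable in polynomial time, that are expressively complete: they define every operator of every specification that stays compositional when constants are added. The earlier formats are not complete in this sense. For termination semantics, the operators in question are exactly the Scott-continuous ones.

We also determine the degree of undecidability. Compositionality is Π⁰₂-complete already for finitely many rules over two states. For primitive recursive specifications it is Π⁰₂-complete for traces and Π⁰₃-complete for termination.

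## 1. Introduction

### Previous results

Stateful SOS [1] is a rule format for deterministic imperative languages. The main results of [1] are:

- Trace semantics is compositional for *streamlined* specifications [1, Thm. 5.4].
- Termination semantics is compositional for *cool* specifications [1, Thm. 5.11].
- For both semantics, compositionality of primitive recursive specifications is undecidable [1, Thm. 4.12]. The reduction gives Π⁰₁-hardness. It needs infinitely many states, in which it stores Turing machine configurations.

The same authors later derived compositionality of trace, cost and termination semantics for cool specifications from abstract GSOS [2]. Earlier formats are due to Mousavi, Reniers and Groote [3] and, for cost semantics, to Abou-Saleh and Pattinson [4]. The recent De Simone laws of Jourde et al. [5] give trace congruence formats for labelled and probabilistic transition systems.

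These formats are sufficient conditions. To my knowledge, no completeness theorem was known for a congruence format within stateful SOS. The exact complexity of compositionality, and its decidability for finite specifications, also appear not to have been determined.

### New results

Call a specification *robustly* compositional if it is compositional in every extension by new constants. Any sound format that leaves constants unrestricted guarantees robust compositionality. This includes the streamlined and cool formats. The robustly compositional specifications are therefore the most that such a format can cover.

**Theorem A (traces).** The *threaded* format of Section 3 has the following properties.

1. Every threaded specification is robustly trace-compositional.
2. Every streamlined specification is threaded. For finite specifications, being threaded is decidable in polynomial time.
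3. There is an explicit translation $\mathcal L\mapsto\mathcal L^\sharp$ of arbitrary specifications into threaded ones, preserving finiteness. A specification $\mathcal L$ is robustly trace-compositional **if and only if** each of its operators has the same traces in $\mathcal L$ and in $\mathcal L^\sharp$, on all arguments.
4. If there are at least two states, some threaded operator is not definable, up to trace equivalence, by any term of any streamlined specification.

Let $S$ be the set of states, and let $\mathbb P$ be the set of partial functions $S\rightharpoonup S$, ordered by inclusion.

**Theorem B (termination and cost).** The notions of Section 4 have the following properties.

1. Every *patient extension* of a robustly termination-compositional specification is robustly termination-compositional. The same holds for cost semantics.
2. The *voting* format guarantees robust compositionality of termination and cost semantics. It contains the cool format, and is decidable in polynomial time for finite specifications.
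3. For $F:\mathbb P^n\to\mathbb P$ the following are equivalent:
   - (a) $F$ is the termination semantics of an operator of a robustly termination-compositional specification;
   - (b) $F$ is Scott-continuous;
   - (c) $F$ is the termination semantics of an operator of a voting specification, which can be taken finite if $S$ is finite.
4. Some continuous $F$ is not definable by any term of any cool specification.

**Theorem C (complexity).** Deciding compositionality has the following complexity under many-one reductions.

| Semantics | Finite, one state | Finite, any fixed number ≥ 2 of states | Primitive recursive |
|---|---|---|---|
| trace, cost | always compositional | Π⁰₂-complete | Π⁰₂-complete |
| termination | Π⁰₂-complete | Π⁰₂-complete | Π⁰₃-complete |

Moreover, *robust* compositionality of finite specifications is Π⁰₁-hard for traces and Π⁰₂-hard for termination.

By the last statement, no decidable format consists of exactly the robustly compositional specifications. This is why completeness in Theorems A and B is up to semantic equivalence. For cost semantics I do not claim expressive completeness.

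## 2. Preliminaries

Fix a nonempty countable set $S$. An *outcome* is either ${\downarrow}r$ with $r\in S$, or a pair $(r,t)$ of a state and a term.

A *specification* over a signature $\Sigma$ has exactly one rule for each $n$-ary $f\in\Sigma$, each input $s\in S$, and each choice of premises

$$s,x_j\to r_j,y_j\qquad\text{or}\qquad s,x_j\downarrow r_j\qquad(j=1,\dots,n).$$

The *conclusion* of the rule is an outcome. It asserts $s,f(\vec x)\downarrow r$ or $s,f(\vec x)\to r,t$. The *target* $t$ may contain the $x_j$, and the $y_j$ of progressing premises.

*Programs* are closed terms. A specification is *finite* if $S$ and $\Sigma$ are finite; it is then given by its table of rules. It is *primitive recursive* if the conclusion is a primitive recursive function of the operator, input and premises.

**Behaviours.** Let $\mathcal B$ be the final coalgebra of $X\mapsto(S\times(X+1))^S$. A behaviour $p\in\mathcal B$ has, for each $s$, exactly one step, $s,p\downarrow r$ or $s,p\to r,p'$. Every state of a deterministic system of this kind denotes a behaviour. We write $\Omega$ for the behaviour with $s,\Omega\to s,\Omega$ for all $s$.

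We use one standard fact [1, §4; 6]. A specification has a unique interpretation of its operators on $\mathcal B$ that obeys its rules, and each program has the same runs as the behaviour it denotes. By uniqueness, adding operators does not change the interpretation of the old ones. We write $t[\vec p]$ for the value of a term $t$ at $\vec p$.

**Semantics.** The *run* of $p$ from $s$ feeds each output back as the next input. A terminating step counts as a step.

- The *trace* $\mathrm{trc}(p)(s)$ is the finite or infinite sequence of outputs.
- The *cost* $\mathrm{cst}(p)(s)$ is the number of steps together with the final state.
- The *termination semantics* $\mathrm{ter}(p)(s)$ is the final state.

The last two are undefined, written $\bot$, on infinite runs.

Let $O$ be one of these three maps. A specification is *$O$-compositional* if the relation $O(p)=O(q)$ is a congruence on programs. It is *robustly* $O$-compositional if this relation is a congruence on $\mathcal B$.

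This agrees with the description in the introduction. Adding constants preserves congruence on $\mathcal B$. Conversely, the behaviours in a counterexample, and all their successors, can be named by new constants.

A term $t$ *defines* a map $F$ for $O$ if $O(t[\vec p])=F(O(p_1),\dots,O(p_n))$ for all $\vec p\in\mathcal B^n$.

**The formats of [1].** An operator is *passive* if, for each input, all its rules have the same conclusion. Otherwise it is *active*. Both formats give each active $f$ a *receiving position* $j$. Write $f^{j}$ for $f(x_1,\dots,y_j,\dots,x_n)$.

- *Streamlined:* A rule whose target contains some $y_i$ has a premise $s,x_j\to r,y_j$, and its conclusion is $(r,f^j)$ or $(r,y_j)$, regardless of the other premises. The targets of the other rules do not contain $x_j$.
- *Cool:* The premise $s,x_j\to r,y_j$ always gives $(r,f^j)$. The premise $s,x_j\downarrow r$ gives a conclusion that depends only on $r$ and contains only variables $x_i$ with $i\ne j$.

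**Finite agreement.** For $E\subseteq S$, let $=^E_0$ be the total relation on $\mathcal B$. Put $p=^E_{k+1}q$ if, on each input in $E$, either both terminate with the same output, or both progress with the same output to successors related by $=^E_k$. These relations decrease with $k$.

**Lemma 1.** Every operator of every specification preserves $=^E_k$.

*Proof.* Use induction on $k$. If $p_j=^E_{k+1}q_j$ for all $j$, then $f(\vec p)$ and $f(\vec q)$ use the same rule on each input in $E$. The values substituted in its target are related by $=^E_k$, so the induction hypothesis applies. ∎

## 3. Trace semantics: proof of Theorem A

### 3.1 The threaded format

Classifying argument positions is a familiar device in rule formats [3, 7]. Here we record, for each position and each current state, the states from which that argument may be started.

A *demand annotation* is a family of sets $D_{f,j}(s)\subseteq S$, one for each operator $f$, position $j$ and state $s$. Extend it to terms $t$ and variables $v$ by

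$$D_{v,v}(s)=\{s\},\qquad D_{w,v}(s)=\emptyset\quad(w\ne v\text{ a variable}),$$

$$D_{f(t_1,\dots,t_n),v}(s)=\bigcup_j\ \bigcup_{r\in D_{f,j}(s)}D_{t_j,v}(r).$$

Say that $(f,s)$ *tests* $j$ if two rules for $f$ with input $s$ that differ only in the $j$-th premise have different conclusions. Rules for $(f,s)$ that agree at all tested positions have the same conclusion, as one sees by changing one premise at a time. If $y_j$ occurs in a target, then $j$ is tested, because $y_j$ cannot occur when the $j$-th premise terminates.

**Definition.** A specification is *threaded* if it has a demand annotation satisfying the following.

- **(T1)** If $(f,s)$ tests $j$, then $s\in D_{f,j}(s)$.
- **(T2)** For every rule for $f$ with input $s$ and conclusion $(r,t)$, and every $j$, we have $D_{t,x_j}(r)\subseteq D_{f,j}(s)$.
- **(T3)** For every such rule with a premise $s,x_j\to r_j,y_j$, we have $D_{t,y_j}(r)\subseteq\{r_j\}$.

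Condition (T3) says that a partly executed argument can be resumed only in the state where it stopped. Until then it may be copied, moved or suspended.

### 3.2 Soundness

Let $\simeq_{0,s}$ be the total relation. Put $p\simeq_{k+1,s}q$ if on input $s$ both terminate with the same output, or both progress with the same output $r$ to successors related by $\simeq_{k,r}$. These relations decrease with $k$. Let $\simeq_k$ be the intersection over all $s$. Trace equivalence is the intersection of all $\simeq_k$.

**Lemma 2.** In a threaded specification, let $t$ be a term and let $\alpha,\beta$ assign behaviours to its variables. If $\alpha(v)\simeq_{k,a}\beta(v)$ for all $v$ and all $a\in D_{t,v}(s)$, then $t[\alpha]\simeq_{k,s}t[\beta]$.

*Proof.* Use induction on $k$; the case $k=0$ is trivial. For fixed $k$ it suffices to treat $t=f(x_1,\dots,x_n)$. The general case then follows by structural induction, because $D_{t_j,v}(r)\subseteq D_{f(\vec t),v}(s)$ for $r\in D_{f,j}(s)$.

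So suppose $p_j\simeq_{k+1,a}q_j$ for all $j$ and all $a\in D_{f,j}(s)$. By (T1), $p_j\simeq_{k+1,s}q_j$ at every tested position. Hence the rules applying to $f(\vec p)$ and $f(\vec q)$ on input $s$ have the same conclusion. If it terminates, we are done. Otherwise it is some $(r,t)$.

- By (T2), $p_j\simeq_{k,a}q_j$ for all $a\in D_{t,x_j}(r)$.
- If $y_j$ occurs in $t$, then $j$ is tested, so the successors satisfy $p'_j\simeq_{k,r_j}q'_j$. By (T3), this covers all of $D_{t,y_j}(r)$.

By the induction hypothesis, the two instances of $t$ are related by $\simeq_{k,r}$. ∎

In particular, every operator preserves every $\simeq_k$. This proves A(1).

### 3.3 Comparison and decidability

Given a streamlined specification, put $D_{f,j}(s)=\{s\}$ if $j$ is the receiving position of an active $f$. Put $D_{f,j}(s)=S$ otherwise. Then (T1) is immediate. Condition (T2) holds because the variable $x_j$ of a receiving position occurs in no target. Condition (T3) holds because $D_{t,y_j}(r)=\{r\}$ for $t=f^j$ and for $t=y_j$.

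For a finite specification, (T1) and (T2) are monotone closure conditions. Their least solution is reached after at most $|S|^2\sum_f\mathrm{ar}(f)$ enlargements, each computable in polynomial time. Condition (T3) is preserved when $D$ shrinks, so it suffices to check it on the least solution. This proves A(2).

### 3.4 Expressive completeness

Given any $\mathcal L$, construct $\mathcal L^\sharp$ as follows.

- For each $a\in S$ add a unary *guard* $\gamma_a$. On input $a$ it copies the step of its argument: the premise $a,x\to r,y$ gives $(r,y)$, and $a,x\downarrow r$ gives ${\downarrow}r$. On input $s\ne a$ its conclusion is ${\downarrow}s$.
- In the target of each rule of $\mathcal L$, replace every $y_j$ by $\gamma_{r_j}(y_j)$, where $r_j$ is the output of the $j$-th premise.

Put $D_{f,j}(s)=S$ for the old operators and $D_{\gamma_a,1}(s)=\{a\}\cap\{s\}$. The guard rules satisfy (T1)–(T3). The other rules satisfy (T1) and (T2) trivially. They satisfy (T3) because each $y_j$ stands directly below $\gamma_{r_j}$. So $\mathcal L^\sharp$ is always threaded.

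Write $f^\sharp$ and $t^\sharp$ for the interpretations in $\mathcal L^\sharp$ of an operator $f$ and a term $t$ of $\mathcal L$. If $f^\sharp(\vec p)$ and $f(\vec p)$ are always trace equivalent, then $\mathcal L$ is robustly trace-compositional by A(1).

Conversely, let $\mathcal L$ be robustly trace-compositional. We prove

$$f^\sharp(\vec p)\simeq_k f(\vec p)\qquad\text{for all }f,\vec p$$

by induction on $k$. Assume it for $k$. Every $f^\sharp$ preserves $\simeq_k$ by Lemma 2. Structural induction on $t$ therefore gives

$$t^\sharp[\alpha]\simeq_k t[\beta]\qquad\text{whenever }\alpha(v)\simeq_k\beta(v)\text{ for all }v.\tag{1}$$

For a behaviour $p$, define $\tilde p$ by

$$s,\tilde p\downarrow r\ \text{ if }\ s,p\downarrow r,\qquad\quad s,\tilde p\to r,\gamma_r(p')\ \text{ if }\ s,p\to r,p'.$$

Then $\tilde p$ is trace equivalent to $p$.

On input $s$, the tuples $\vec p$ and $(\tilde p_1,\dots,\tilde p_n)$ satisfy the same premises. If the corresponding rule of $\mathcal L$ terminates, then $f^\sharp(\vec p)$ and $f(\tilde p_1,\dots,\tilde p_n)$ terminate with the same output. If its conclusion is $(r,t)$, both output $r$, and their successors are

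$$t^\sharp[x_j\mapsto p_j,\ y_j\mapsto\gamma_{r_j}(p_j')]\qquad\text{and}\qquad t[x_j\mapsto\tilde p_j,\ y_j\mapsto\gamma_{r_j}(p'_j)].$$

These are related by $\simeq_k$, by (1). Hence $f^\sharp(\vec p)\simeq_{k+1}f(\tilde p_1,\dots,\tilde p_n)$. By robustness, the right side is trace equivalent to $f(\vec p)$. This proves A(3).

### 3.5 The streamlined format is not complete

Let $0,1\in S$ be distinct. Define $s,\mathsf{wait}(x)\to s,x$ and

$$\frac{s,x\to r,y}{s,\mathsf{slow}(x)\to r,\mathsf{wait}(\mathsf{slow}(y))}\qquad\qquad\frac{s,x\downarrow r}{s,\mathsf{slow}(x)\downarrow r}.$$

These rules are threaded, with $D(s)=\{s\}$ for both operators.

Suppose a term $t(x)$ of a streamlined specification has the same traces as $\mathsf{slow}(x)$ on all behaviours. For $a\in\{0,1\}$, add constants with the following steps on every input $s$:

$$s,c_0\to0,c_1\qquad s,c_1\to1,c_2\qquad s,c_2\to0,c_3\qquad s,c_3\downarrow a.$$

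Then $t(c_0)$ has trace $0\,0\,1\,1\,0\,0\,a$.

Say that a program has *level 0* if it contains none of $c_1,c_2,c_3$. Say that it has *level $m\geq1$* if it contains exactly one occurrence of these constants, namely $c_m$, and this occurrence is reached from the root through receiving positions only.

*Claim.* A progressing step from level $m\le2$ either leads to level 0, or leads to level $m+1$ and outputs the $(m+1)$-st letter of $010$.

We use structural induction. The claim holds for $c_0,c_1,c_2$. For any other root, if the applied rule has no $y_j$ in its target, it retains only arguments of level 0. Otherwise it passes on the output of the receiving argument, and places that argument's successor at the root or in the receiving position. The induction hypothesis then applies.

So level 3 can be reached only immediately after the outputs $010$. For $a=0$ the trace has no such factor, and $c_3$ never appears in the run. The run is then the same for $a=1$, a contradiction. This proves A(4). ∎

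## 4. Termination and cost: proof of Theorem B

### 4.1 Patient extensions

Let $\mathcal L$ extend a specification $\mathcal L_0$ by new operators, leaving the old rules unchanged.

**Definition.** The extension is *patient* if each pair $(f,s)$ with $f$ new can be declared either *immediate* or *waiting at a position $j$*, subject to the conditions below. A waiting pair has a *continuation* $K_{f,s}$, which maps states to outcomes over $x_1,\dots,x_n$.

- **(P0)** If $(f,s)$ is immediate, all its rules have the same conclusion.
- **(P1)** If $(f,s)$ waits at $j$, each rule with premise $s,x_j\downarrow a$ has conclusion $K_{f,s}(a)$.
- **(P2)** If $(f,s)$ waits at $j$, each rule with premise $s,x_j\to r,y_j$ has a conclusion $(r,t)$ of one of two kinds:
  - (a) $t=y_j$, and $K_{f,s}(a)={\downarrow}a$ for all $a$;
  - (b) $t=g(t_1,\dots,t_m)$, where $g$ is new, $(g,r)$ waits at a position $i$ with $t_i=y_j$, and $K_{g,r}(a)[\vec t/\vec x]=K_{f,s}(a)$ for all $a$.

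A cool specification is a patient extension of the empty one: take $g=f$ in (P2b).

Unlike the cool format, this definition lets the waiting position and the continuation depend on the state. It also lets the operator change and keep a copy of the original argument.

For example, a conditional that copies the step of $x_1$ or of $x_2$, according to the current state, is patient. So is the following loop, together with ordinary sequential composition. It terminates in $s$ when $s\notin B$, and for $s\in B$ it has the rules

$$\frac{s,x\to r,y}{s,\mathsf{while}_B(x)\to r,\ (y\,;\mathsf{while}_B(x))}\qquad\qquad\frac{s,x\downarrow r}{s,\mathsf{while}_B(x)\to r,\ \mathsf{while}_B(x)}.$$

For nontrivial tests, neither set of rules is even streamlined.

**Lemma 3.** Let $(f,s)$ wait at $j$. If $p_j$ diverges from $s$, so does $f(\vec p)$. If $p_j$ terminates from $s$ in $a$ after $\ell$ steps, then the run of $f(\vec p)$ from $s$ has an $\ell$-th step, with outcome $K_{f,s}(a)[\vec p]$.

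*Proof.* Suppose $s,p_j\to r,p'_j$. In case (P2a), the run of $f(\vec p)$ continues as the run of $p_j$, and both claims hold. In case (P2b), it continues from $r$ with some $g(\vec u)$. Here $(g,r)$ waits at a position holding $p'_j$, and $K_{g,r}(a)[\vec u]=K_{f,s}(a)[\vec p]$ for all $a$. Repeat this argument along the run of $p_j$. If that run reaches a terminating step, apply (P1). ∎

### 4.2 The extension theorem

Let $O\in\{\mathrm{ter},\mathrm{cst}\}$. Write $p\lhd_k q$ if $O(p)(s)=O(q)(s)$ for every $s$ from which $p$ terminates within $k$ steps.

- For $O=\mathrm{ter}$, let $R_k$ be $\lhd_k$.
- For $O=\mathrm{cst}$, let $R_k$ be the intersection of $\lhd_k$ with its converse.

Then $R_0$ is total and $R_{k+1}\subseteq R_k$. Also, $O(p)=O(q)$ holds if and only if $p\,R_k\,q$ and $q\,R_k\,p$ for all $k$.

The next lemma lets us use induction on steps even for operators about whose rules we know nothing.

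**Lemma 4.** A specification is robustly $O$-compositional if and only if all its operators preserve every $R_k$.

*Proof.* "If" follows from the preceding remark. For "only if", we show

$$p\,R_k\,q\iff\text{there is }\hat p\text{ with }p=^S_k\hat p\text{ and }O(\hat p)=O(q).\tag{2}$$

From right to left, note that the runs of $p$ and $\hat p$ agree for $k$ steps.

From left to right, let $\hat p$ remember its first input $s$ and imitate $p$ for $k$ steps. If it is still running, it then ignores its inputs and finishes so as to produce $O(q)(s)$. That is, it runs forever, or it terminates in the required state, at the required time if $O=\mathrm{cst}$.

The required time has not yet passed on the run from $s$. Indeed, for cost $R_k$ is symmetric, so $q$ is still running after $k$ steps whenever $p$ is. If instead $p$ terminates from $s$ within $k$ steps, then $O(\hat p)(s)=O(p)(s)=O(q)(s)$. This proves (2).

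Operators preserve the first relation on the right of (2) by Lemma 1, and the second by robustness. ∎

*Proof of B(1).* We show by induction on $k$ that all operators of $\mathcal L$ preserve $R_k$. For old operators this is Lemma 4.

Let $f$ be new, let $k\geq1$, and let $p_i\,R_k\,q_i$ for all $i$. Suppose $f(\vec p)$ terminates from $s$ within $k$ steps. We claim that the runs of $f(\vec p)$ and $f(\vec q)$ reach, after at least one step, instances $o[\vec p]$ and $o[\vec q]$ of one outcome $o$. For cost, they do so at the same time.

If $(f,s)$ is immediate, this is (P0). Suppose it waits at $j$. By Lemma 3, $p_j$ terminates from $s$ within $k$ steps, say in $a$. Hence $O(q_j)(s)=O(p_j)(s)$, and Lemma 3 gives the claim with $o=K_{f,s}(a)$.

If $o$ terminates, both runs have the same $O$-value. Otherwise $o=(r,t)$, and $t[\vec p]$ terminates from $r$ within $k-1$ steps. By induction $t[\vec p]\,R_{k-1}\,t[\vec q]$, so again the $O$-values agree.

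Thus $f(\vec p)\lhd_k f(\vec q)$. For cost, the converse relation follows by symmetry. Lemma 4 completes the proof. ∎

### 4.3 The voting format

For three elements of $S\cup\{\bot\}$, let $\mathrm{maj}$ return the state that occurs at least twice, and $\bot$ if there is none. This is the voting function of Sazonov [8].

The specification $\mathcal V$ computes it by running three programs in turn, each on its own saved state. It contains the constant $\Omega$, the rule

$$s,\mathsf{vote}(x_1,x_2,x_3)\to s,V_{s,s}(x_1,x_2,x_3),$$

and the following operators, indexed by states with $a\neq a'$. Their conclusions depend only on the first premise.

| Source | Premise $s,x_1\to r,y_1$ | Premise $s,x_1\downarrow r$ |
|---|---|---|
| $V_{b,c}(x_1,x_2,x_3)$ | $(b,V_{c,r}(x_2,x_3,y_1))$ | $(b,W^r_c(x_2,x_3))$ |
| $W^a_b(x_1,x_2)$ | $(b,W^a_r(x_2,y_1))$ | ${\downarrow}a$ if $r=a$, else $(b,U^{a,r}(x_2))$ |
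| $U^{a,a'}(x_1)$ | $(r,U^{a,a'}(y_1))$ | ${\downarrow}r$ if $r\in\{a,a'\}$, else $(r,\Omega)$ |

The unfinished arguments are scheduled in cyclic order. Each resumes in its own last state, and superscripts record the results so far. Hence, with $\phi_i=\mathrm{ter}(p_i)$, the results of the three operators from $s$ are respectively

$$\mathrm{maj}(\phi_1(s),\phi_2(b),\phi_3(c)),\qquad\mathrm{maj}(a,\phi_1(s),\phi_2(b)),\qquad\mathrm{maj}(a,a',\phi_1(s)).$$

Their running times depend only on the running times and results of these runs of the arguments. So $\mathcal V$ is robustly compositional for termination and for cost. We also have:

> (∗) If $\mathsf{vote}(\vec p)$ terminates from $s$ in $a$ within $k$ steps, then so do at least two of the $p_i$.

**Definition.** A *voting* specification is a patient extension of $\mathcal V$ or of the empty specification.

Soundness follows from B(1), and we have seen that cool specifications are included.

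For decidability, suppose $(f,s)$ waits at $j$. Then all conclusions with a progressing $j$-th premise contain $y_j$, and those with a terminating $j$-th premise contain no $y_i$. At most one position has this property, and it excludes (P0). So the declarations and continuations can be read off the rule table. Conditions (P0)–(P2) are then checked by comparing terms, in polynomial time. This proves B(2).

### 4.4 Expressive completeness

A map $F:\mathbb P^n\to\mathbb P$ is Scott-continuous exactly when it is monotone and, whenever $F(\vec\phi)(s)=a$, there are finite $e_j\subseteq\phi_j$ with $F(\vec e)(s)=a$.

The implication (c)⇒(a) of B(3) follows from B(2).

**(a)⇒(b).** Let $f$ define $F$. For $\phi\in\mathbb P$, let $c_\phi$ be the behaviour that on input $s$ terminates in $\phi(s)$ if this is defined, and otherwise steps to $(s,\Omega)$. Then $\mathrm{ter}(c_\phi)=\phi$.

We have $\mathrm{ter}(p)\subseteq\mathrm{ter}(q)$ if and only if $p\,R_k\,q$ for all $k$. So $F$ is monotone by Lemma 4.

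Suppose $F(\vec\phi)(s)=a$. The run of $f(c_{\phi_1},\dots,c_{\phi_n})$ from $s$ has some finite length $k$ and uses a finite set $E$ of inputs. Since $c_{\phi_j|E}=^E_kc_{\phi_j}$, Lemma 1 gives $F(\phi_1|E,\dots,\phi_n|E)(s)=a$.

**(b)⇒(c).** We adapt Plotkin's definability argument for the parallel conditional [9]. Add the following cool operators to $\mathcal V$:

- $s,\mathsf{ret}_a\downarrow a$;
- $s,\mathsf{go}_b(x)\to b,x$;
- $\mathsf{case}_a(x_1,x_2,x_3)$, with receiving position 1. When $x_1$ terminates in $r$, the conclusion is $(r,x_2)$ if $r=a$, and $(r,x_3)$ otherwise.

Put

$$\mathsf{pif}_{b,a}(x,u,v)=\mathsf{vote}\big(\mathsf{case}_a(\mathsf{go}_b(x),u,v),\ u,\ v\big).$$

Say that a behaviour $u$ has *value* $|u|\in S\cup\{\bot\}$ if $\mathrm{ter}(u)$ is constantly $|u|$. If $u$ and $v$ have values, so does $\mathsf{pif}_{b,a}(p,u,v)$. By the definition of $\mathrm{maj}$, this value is

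- (i) $|u|$, if $\mathrm{ter}(p)(b)=a$;
- (ii) $|v|$, if $\mathrm{ter}(p)(b)$ is defined and differs from $a$;
- (iii) $|u|$, for every $p$, if $|u|=|v|$.

Say that a behaviour *yields $r$ within $k$* if it terminates in $r$ within $k$ steps from some state. Then:

- (iv) If $\mathsf{pif}_{b,a}(p,u,v)$ yields $r$ within $k$ and $v$ does not, then $u$ does, and $\mathrm{ter}(p)(b)=a$.

Indeed, by (∗) the first two arguments of $\mathsf{vote}$ yield $r$ within $k$. The first cannot have done so through the branch $v$.

Fix $s$. Enumerate as $e^0,e^1,\dots$ the $n$-tuples $e$ of finite partial functions for which $F(e)(s)$ is defined. Put $r_i=F(e^i)(s)$.

For each $i$, list the equations $e^i_j(b)=a$ as triples $(j_\ell,b_\ell,a_\ell)$ with $1\le\ell\le m$. Introduce a passive $n$-ary operator $G_i$ whose conclusion on every input is $(s,T_m)$, where

$$T_0=\mathsf{ret}_{r_i},\qquad T_\ell=\mathsf{pif}_{b_\ell,a_\ell}\big(x_{j_\ell},\ T_{\ell-1},\ G_{i+1}(\vec x)\big).$$

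If the enumeration has finite length $N$, let $G_N$ step to $(s,\Omega)$.

Fix $\vec p$ and put $\phi_j=\mathrm{ter}(p_j)$. All $G_i(\vec p)$ have values, because their first step ignores the input. Hence all $T_\ell[\vec p]$ have values. We show that $|G_0(\vec p)|=F(\vec\phi)(s)$.

*If some $G_i(\vec p)$ yields $r$ within $k$, then $F(\vec\phi)(s)=r$.* Use induction on $k$. The behaviour $T_m[\vec p]$ yields $r$ within $k-1$. If $G_{i+1}(\vec p)$ does too, apply the induction hypothesis. Otherwise, repeated use of (iv) gives $e^i\subseteq\vec\phi$ and $r=r_i$. Monotonicity then gives the claim.

*If $F(\vec\phi)(s)=r\in S$, then $|G_0(\vec p)|=r$.* By continuity there is $h$ with $e^h\subseteq\vec\phi$ and $r_h=r$. By (i), $|G_h(\vec p)|=r$. Now assume $|G_{i+1}(\vec p)|=r$, and consider the terms $T_\ell$ of $G_i$.

- If $r_i=r$, all $T_\ell[\vec p]$ have value $r$, by (iii).
- If $r_i\ne r$, monotonicity shows that $e^i$ and $\vec\phi$ have no common upper bound. So for some $\ell$, $\phi_{j_\ell}(b_\ell)$ is defined and differs from $a_\ell$. Then $T_\ell[\vec p]$ has value $r$ by (ii), and so do the later terms by (iii).

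In both cases $|G_i(\vec p)|=r$. Downward induction from $h$ gives the claim.

Carry out this construction for every $s$, obtaining operators $G^s_i$. Add the rules $s,f(\vec x)\to s,G^s_0(\vec x)$. Then $f$ defines $F$. The result is a voting specification, and it is finite if $S$ is. This proves B(3).

### 4.5 The cool format is not complete

In an open term $t$ of a cool specification, follow the receiving positions from the root. There are two cases.

- The path ends in a variable $x_j$. Then $t[\vec p]$ diverges whenever $p_j=\Omega$.
- The path ends in a passive operator. Then, by induction along the path, the first step from a given state is an instance of one open outcome, the same for all $\vec p$.

Starting from $(s,t)$, repeat the second case for as long as it applies. Either $\mathrm{ter}(t[\vec p])(s)$ is independent of $\vec p$, or there is a $j$ such that it is $\bot$ whenever $p_j=\Omega$. The operator $\mathsf{vote}$ has neither property. This proves B(4). ∎

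## 5. Complexity: proof of Theorem C

### 5.1 Upper bounds

The step function on programs is computable from the specification. Trace equivalence is therefore Π⁰₁. So is cost equivalence: it says that for all $s,k,a$, one program terminates from $s$ in $a$ after exactly $k$ steps if and only if the other does.

Termination equivalence is Π⁰₂. For finite $S$ it is a finite Boolean combination of Σ⁰₁ statements, and hence uniformly Δ⁰₂.

Compositionality is a universally quantified implication between such equivalences. This gives all upper bounds in the table. Well-formedness of a primitive recursive specification is Π⁰₁ and does not affect them.

With one state, trace and cost equivalence are equality on $\mathcal B$, so they are congruences.

### 5.2 Counter machines in finitely many rules

Compositionality quantifies over all programs, including those that encode unreachable machine configurations. We handle these by restarting the machine with a growing clock. This is a familiar idea in work on termination from all configurations; see [10].

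Let $M$ be a counter machine with counters $\vec c$, initial location $q_0$ and halting location $h\ne q_0$. Its input is placed in the first counter. Whether $M$ halts on all inputs is Π⁰₂-complete [11]. By shifting inputs, this remains so for machines that halt on input 0.

Define a machine $M^\circ$ with configurations $(q,n,k,m,\vec c)$. Its counters range over $\mathbb N\cup\{\infty\}$, with $\infty\pm1=\infty$.

- If $q\ne h$ and $m>0$, execute one instruction of $M$ on $(q,\vec c)$ and decrement $m$.
- If $q\ne h$ and $m=0$, restart in $(q_0,n,k+1,k+1,(n,0,\dots,0))$.
- If $q=h$, stop if $n=k=m=0$. Otherwise decrement the positive ones among $n,k,m$.

**Lemma 5.**

1. If one of $n,k,m$ is infinite, $M^\circ$ does not stop.
2. If $n,k,m$ are finite and $M$ halts on $n$, then $M^\circ$ stops, whatever $q$ and $\vec c$ are.
3. If $M$ diverges on $n$, then $M^\circ$ does not stop from $(q_0,n,0,0,\vec0)$.

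*Proof.* For (1), an infinite entry among $n,k,m$ stays infinite. For (2), until $h$ is reached the machine keeps restarting with larger clocks. Eventually the clock suffices for the computation of $M$ on $n$. Once $h$ is reached, the countdown ends. For (3), the machine only simulates initial segments of the computation on $n$. ∎

Fix states $0$ and $e$, possibly equal. For a behaviour $p$, define $\|p\|\in\mathbb N\cup\{\infty\}$ as the number of links in the maximal chain $p=p_0,p_1,\dots$ with $0,p_i\to e,p_{i+1}$.

The specification $\mathcal M_e$ has a constant $z$, a unary operator $\sigma$, and an operator $f_q$ for each location $q$, with one argument for each counter of $M^\circ$.

**In Sections 5.2–5.5, every rule not listed has conclusion ${\downarrow}s$, where $s$ is its input.**

The listed rules of $\mathcal M_e$ are:

- $0,\sigma(x)\to e,x$.
- On input 0, $f_q$ performs one step of $M^\circ$. It reads the premise $0,x_j\to e,y_j$ as "counter $j$ is positive", and any other premise as "counter $j$ is zero". If $M^\circ$ stops, the conclusion is ${\downarrow}0$. Otherwise it is $(0,f_{q'}(\dots))$, where $q'$ is the next location. The new arguments are $x_j$ for a copy, $y_j$ for a decrement, $\sigma(x_j)$ for an increment and $z$ for zero.

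We have $\|z\|=0$ and $\|\sigma(p)\|=\|p\|+1$. Hence, for all behaviours $\vec p$:

> (†) The run of $f_q(\vec p)$ from 0 outputs only 0. It follows, step for step, the run of $M^\circ$ from location $q$ with counters $\|p_1\|,\|p_2\|,\dots$.

### 5.3 Termination semantics is Π⁰₂-hard for every finite $S$

Let $M$ halt on 0, and consider $\mathcal M_0$. From $s\ne0$, every program terminates at once in $s$. From 0, all outputs are 0, and a program $p$ terminates if and only if $\|p\|<\infty$.

Suppose $M$ is total. By structural induction, using (†) and Lemma 5(2), all programs terminate. So all programs are equivalent, and $\mathcal M_0$ is compositional.

Suppose $M$ diverges on $n$. The programs $\sigma^n(z)$ and $z$ are equivalent. But $f_{q_0}(\sigma^n(z),z,\dots,z)$ diverges from 0, while $f_{q_0}(z,\dots,z)$ terminates. So $\mathcal M_0$ is not compositional.

For $S=\{0\}$ the same reduction works for robust compositionality. If $M$ is total, Lemma 5 shows that for arbitrary behaviours $f_q(\vec p)$ terminates if and only if its first three arguments do. Also, $\sigma(p)$ terminates if and only if $p$ does. So robust termination compositionality is Π⁰₂-hard too.

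### 5.4 Trace and cost semantics are Π⁰₂-hard with two or more states

Let $0,1\in S$ be distinct. Take $\mathcal M_1$, with the rule for $\sigma$ on input 1 changed to $1,\sigma(x)\to1,x$. Add constants $b,c$ and unary operators $u,v$ with these rules:

- $0,b\to0,c$, and $0,c\to0,c$, and $1,c\downarrow0$.
- $1,v(x)\downarrow r$, where $r$ is the output of the premise, of either kind.
- On input 0, the conclusion for $u(x)$ is $(0,\sigma(v(y)))$ if the premise is $0,x\to0,y$. For every other premise it is $(0,\sigma(z))$.

Only $\sigma$ progresses from 0 to 1, so for a program $p$ the number $\|p\|$ counts its leading $\sigma$'s. Only $\sigma$ progresses on input 1, so $p$ terminates from 1 after exactly $\|p\|+1$ steps.

If $0,p\to0,p'$, then either $p\in\{b,c\}$ and $p'=c$, or the root of $p'$ is $\sigma$ or some $f_q$. The first output of $p'$ on input 1 is 0 in the first case and 1 in the second. Hence, for every program $p$,

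$$\mathrm{trc}(u(p))(0)=\begin{cases}0\,1\,0&\text{if }p\in\{b,c\},\\ 0\,1\,1&\text{otherwise.}\end{cases}\tag{3}$$

Suppose $M$ is total. Programs with root $f_q$ terminate from 0, by (†) and Lemma 5(2). So do programs with root $z,\sigma,u$ or $v$. Thus $b$ and $c$ are exactly the programs that diverge from 0. Consequently $\mathrm{cst}(p)$ determines:

- the number $\|p\|$;
- whether $p\in\{b,c\}$;
- the first output of $p$ on input 1, which is the final state if $\|p\|=0$ and is 1 otherwise.

These data determine the traces of $f_q(\vec p)$, $u(p)$ and $v(p)$, respectively. So these operators send cost-equivalent arguments to trace-equivalent results, and they preserve both equivalences. So does $\sigma$, since the trace of $\sigma(p)$ from 0 or 1 is $1$ followed by $\mathrm{trc}(p)(1)$. Both semantics are therefore compositional.

Suppose $M$ diverges on $n$, and let $p=f_{q_0}(\sigma^n(z),z,\dots,z)$. Both $p$ and $b$ have trace $0^\omega$ from 0, and both terminate at once in $s$ from every $s\ne0$. So they are trace equivalent. By (3), $u(p)$ and $u(b)$ have different final states. Neither semantics is compositional.

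### 5.5 Robust trace compositionality is Π⁰₁-hard

Let $0,1\in S$ be distinct and let $M$ be arbitrary. Modify $\mathcal M_0$ by giving each $f_q$ one more argument $w$, which is passed on unchanged. When $M^\circ$ stops, the conclusion is now $(0,w)$. This specification is threaded, with $D(0)=\{0\}$ and $D(s)=\emptyset$ for $s\ne0$ at all positions.

Add a unary operator $u$ with the rule

$$\frac{0,x\to1,y}{0,u(x)\to0,f_{q_0}(z,\dots,z,y)}.$$

If $M$ diverges on 0, the traces of $u(p)$ depend only on the kind and output of the first step of $p$ from 0. By A(1) for the other operators, the specification is robustly trace-compositional.

Suppose $M$ halts on 0. For $i\in\{0,1\}$, let $p_i$ step to $(1,p'_i)$ on every input. Let $p'_i$ terminate in $i$ on input 0, and in 0 on every other input. Then $p_0$ and $p_1$ are trace equivalent, but $u(p_i)$ terminates from 0 in $i$. So robustness fails.

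### 5.6 Termination semantics is Π⁰₃-hard for primitive recursive specifications

Choose a primitive recursive predicate $Q$ such that

$$A=\{d:\ \forall i\,\exists m\,\forall k\ \neg Q(d,i,m,k)\}$$

is Π⁰₃-complete [11]. Given $d$, let $S=\mathbb N\sqcup\mathbb N^3$. The signature has one constant $a$ and one unary operator $g$.

- For $m\in\mathbb N$, put $m,a\to(0,m,0),a$.
- For $m\in\mathbb N$, the premise $m,x\to(n,m,0),y$ gives $m,g(x)\to(n+1,m,0),a$. Other premises give ${\downarrow}0$.
- On input $(n,m,k)$, the operators $a$ and $g$ have the same conclusion, regardless of premises. It is ${\downarrow}\lfloor n/2\rfloor$ if $n$ is even, or $m=0$, or $Q(d,\lfloor n/2\rfloor,m-1,k)$ holds. Otherwise it is $((n,m,k+1),a)$.

This specification is primitive recursive, uniformly in $d$.

The programs are $p_n=g^n(a)$. They all behave alike from states in $\mathbb N^3$. From $m\in\mathbb N$, the program $p_n$ steps to $((n,m,0),a)$. It can terminate only in $\lfloor n/2\rfloor$, and it does so if $m=0$ or $n$ is even.

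So two distinct programs can be equivalent only if they are $p_{2i}$ and $p_{2i+1}$ for some $i$. These two are equivalent if and only if $\forall m\,\exists k\ Q(d,i,m,k)$.

If $d\in A$, termination equivalence is equality of programs, which is a congruence. If $d\notin A$, some $p_{2i}$ is equivalent to $p_{2i+1}$, but their images $p_{2i+1}$ and $p_{2i+2}$ under $g$ are not equivalent. So the specification is compositional if and only if $d\in A$. This completes the proof of Theorem C. ∎
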